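\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emph}{\textbf}

\title{Reconfiguration of Balanced District Maps\\ with Any Number of Districts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov chains for redistricting walk among the partitions of a graph into $k$ connected districts of nearly equal population. Whether such a walk can reach every partition is a basic open question. For tight population bounds and large districts, the published positive answers concern three districts on a lattice with unit populations.

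We give a positive answer for any number of districts, for arbitrary populations, and for every biconnected graph that is a \emph{mesh}, that is, a graph whose vertices can be grouped into lightly populated connected cells arranged in a grid. The adjacency graph of any sufficiently fine subdivision of a simply connected region is a mesh. We prove that any two maps whose district populations lie in $[L,U]$ are joined by polynomially many single-vertex switches, during which the populations stay in $[L-\eps U,\,U+\eps U]$. For fixed $\eps$, it suffices that the grid has $\Omega(\log k)$ cells on each side and that a district is $\Omega(\log^2 k)$ times as populous as a cell. The main tool is a retraction theorem for arbitrary graphs whose error does not depend on $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A common test for gerrymandering compares an enacted district map with a large random sample of lawful maps. The territory is modeled by the adjacency graph of its census tracts. A map is a partition of this graph into $k$ connected \emph{districts} whose populations agree up to a prescribed tolerance. The sample is produced by a Markov chain that repeatedly moves one tract or a group of tracts to a neighboring district~\cite{FHIT}, or merges two districts and splits them again~\cite{DDS}. The test presupposes that the chain can get from its initial map to the other lawful maps.

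Akitaya et al.~\cite{AJK} proved that single-vertex switches connect all $k$-district maps of a biconnected graph when populations are ignored. Their algorithm shrinks districts to single vertices, and they asked whether such degenerate districts can be avoided. With population bounds, the problem has remained open even for lattices. A 2026 account of the area~\cite{BUD} lists as the broadest known results two theorems for $k=3$ and unit populations~\cite{Cannon,ADG}.

In this paper we show that, on a broad class of maps, a slight widening of the tolerance is enough for any number of districts.

\smallskip\noindent\textbf{Our Results.}
An \emph{$(a,b,\mu)$-mesh} is a graph whose vertices can be grouped into connected cells of population at most $\mu$ that are arranged as an $a\times b$ grid, possibly with diagonal adjacencies (see Section~\ref{ssec:mesh}). We assume neither planarity nor bounded degree, and the population density may vary arbitrarily or vanish. Let $n$ denote the number of vertices.

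\begin{enumerate}
\item \textbf{Connectedness.} Let $0<\eps\le 1/2$ and $\rho=\lceil\eps^{-2}\log(k/\eps)\rceil$. Let $G$ be a biconnected mesh with $a,b\ge C\rho$ and $\mu\le \eps L/(C\rho^2)$, where $C$ is an absolute constant. Then any two $k$-district maps with populations in $[L,U]$ are joined by $O(k^2n^3)$ single-vertex switches through maps with populations in $[L-\eps U,U+\eps U]$ (Theorem~\ref{thm:main}).
\item \textbf{Lattices.} For the square and the triangular lattice with average district size $t=n/k$, the extra slack is $O(t^{4/5}\log^{2/5}n)$. This holds for all $k$ up to order $n/\log^2 n$ (Corollary~\ref{cor:lattice}).
\item \textbf{Markov Chains.} Switch chains and recombination chains that run with the wider tolerance converge, on the maps that meet the narrower one, to the intended distribution (Corollary~\ref{cor:chain}).
\item \textbf{General Graphs.} Our main tool applies to every graph (Theorem~\ref{thm:retract}). It implies, for example, that in a biconnected graph any two perfectly balanced maps are joined by single-vertex switches during which no district exceeds five times its original population (Corollary~\ref{cor:general}).
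\end{enumerate}

Theorem~\ref{thm:main} would be false with $\eps=0$, or for arbitrary biconnected planar graphs, as the examples cited below show. The theorem is asymptotic: our constant $C$ is far too large for real instances. We prove nothing about mixing times.

The proof has three parts. First, we reconfigure one map into another whenever corresponding districts share a connected \emph{hub} to which the target district is attached in many light pieces. All districts retract toward their hubs at once, and a fractional version of the process keeps the errors from accumulating. Second, we build such a target around any well-distributed family of hubs by rounding a flow. Third, we find such hubs in every balanced map of a mesh and slide them to canonical positions.

\smallskip\noindent\textbf{Related Previous Work.}
Cannon~\cite{Cannon} proved connectedness for three simply connected districts on a triangular piece of the triangular lattice, with sizes within $\pm1$ of the average. Akitaya et al.~\cite{ADG} simplified the proof and extended it to the square lattice. These theorems use much less slack than ours, but are limited to $k=3$. Emre, Jerison, and Veomett~\cite{EJV} treat districts of two vertices in the triangular lattice, and three districts in the $3\times n$ grid.

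For arbitrary $k$, Akitaya, Korman, Korten, Souvaine, and T\'oth~\cite{AKK} showed that recombinations connect the maps of a Hamiltonian graph when sizes may deviate from the average by $n/k$, which allows singletons. They also constructed Hamiltonian planar graphs in which a deviation of about $n/(3k)$ does not suffice. Tucker-Foltz~\cite{TF} found perfectly balanced maps that admit no recombination. Among them are $6$-district maps of arbitrarily large square grids with vertex populations $1$ and $2$, and these grids are meshes with $\mu=2$. For constant $k$, balanced maps of a grid can be sampled from the spanning tree distribution by rejection~\cite{CPT}, but the running time has $k$ in the exponent.

The theorem of Gy\H{o}ri and Lov\'asz~\cite{Gyori,Lovasz} provides connected partitions with prescribed sizes in $k$-connected graphs. Chen et al.~\cite{CKL} related it to confluent flows. Our Lemma~\ref{lem:round} uses the three operations of their rounding algorithm and their exponential potential, adapted to give a two-sided additive error. The exchanges along cycles in Section~\ref{sec:retract} are in the spirit of top trading cycles~\cite{SS}.

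\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} defines switches and meshes. Section~\ref{sec:retract} proves the retraction theorem, and Section~\ref{sec:round} the rounding lemma. Section~\ref{sec:mesh} combines them to prove the main result. Section~\ref{sec:con} lists open problems.

\section{Preliminaries}
\label{sec:pre}

Throughout, $G=(V,E)$ is a connected graph with $n$ vertices, and each vertex $v$ has a nonnegative integer \emph{population} $w(v)$. We write $w(S)=\sum_{v\in S}w(v)$ and $W=w(V)$. A vertex set is connected if it induces a connected subgraph. Logarithms are to base 2.

\subsection{Switches}

A \emph{$k$-district map} is a partition of $V$ into $k$ nonempty connected sets. Districts are unlabeled, although we index them for convenience. A \emph{switch} moves a set $D$ from a district $V_i$ to another district $V_j$ so that the result is again a $k$-district map. It is a \emph{1-switch} if $|D|=1$. It is \emph{pivoted} if $D$ is connected and some vertex $x\in D$ has neighbors in both $V_i\setminus D$ and $V_j$. The inverse of a pivoted switch is pivoted. A \emph{recombination} replaces two districts by two others with the same union, so every switch is a recombination.

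We use the following special case of a lemma of Akitaya et al.

\begin{lemma}[{\cite[Lemma~3]{AJK}}]\label{lem:shrink}
Let $G$ be biconnected, let $D$ be a district in a map with at least two districts, and let $x\in D$. Then $|D|-1$ successive 1-switches, each of which moves a vertex out of $D$, reduce $D$ to $\{x\}$.
\end{lemma}

\begin{lemma}\label{lem:simulate}
If $G$ is biconnected, then a pivoted switch that moves a set $D$ can be carried out by fewer than $2|D|$ 1-switches that move only vertices of $D$.
\end{lemma}
\begin{proof}
Let $D$ move from $V_i$ to $V_j$, and let $x\in D$ be adjacent to both $V_i\setminus D$ and $V_j$. Regard $D$ as an additional district and shrink it to $\{x\}$ by Lemma~\ref{lem:shrink}. This gives a sequence of $(k+1)$-district maps in which the additional district always contains $x$ and all other districts only grow.

Merging the additional district into district $i$ in each of these maps gives a sequence of $k$-district maps, in which consecutive maps are equal or differ by a 1-switch. Merging it into district $j$ gives a second such sequence. The two sequences start with the maps before and after the pivoted switch, and their last maps differ only in $x$. We follow the first sequence, switch $x$, and follow the second one backward.
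\end{proof}

\subsection{Meshes}
\label{ssec:mesh}

We call $G$ an \emph{$(a,b,\mu)$-mesh} if $V$ is partitioned into nonempty connected \emph{cells} $C_{p,q}$, for $1\le p\le a$ and $1\le q\le b$, each of population at most $\mu$, such that
\begin{enumerate}[label=(M\arabic*)]\itemsep 0pt
\item\label{m1} if $|p-p'|+|q-q'|=1$, then some edge joins $C_{p,q}$ and $C_{p',q'}$;
\item\label{m2} if some edge joins $C_{p,q}$ and $C_{p',q'}$, then $|p-p'|\le1$ and $|q-q'|\le1$.
\end{enumerate}
The square grid is a mesh whose cells are single vertices, and it remains one if we add any diagonals. The next lemma shows that geographic maps are meshes as well. Since adjacency is invariant under homeomorphisms, the rectangle in its statement may stand for any region homeomorphic to a closed disk.

\begin{lemma}\label{lem:tracts}
Let the rectangle $[1,a]\times[1,b]$, where $a,b\ge2$ are integers, be covered by finitely many closed connected subsets (tracts) of diameter less than $1/10$. Let $G$ be the graph in which two tracts are adjacent if they intersect. If the tracts that meet any given axis-parallel $2\times2$ square have total population at most $\mu$, then $G$ is an $(a,b,\mu)$-mesh.
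\end{lemma}
\begin{proof}
The tracts that meet a connected subset of the rectangle form a connected set in $G$. We build a cell for each lattice point $p$ in three steps.

First, give $p$ all tracts that come within distance $1/4$ of it. These sets are connected and pairwise disjoint. Second, consider each unit segment $pp'$ between lattice points. A tract that meets $pp'$ and was assigned in the first step belongs to $p$ or $p'$, and one that was not meets no other unit segment. Extend the cells of $p$ and $p'$, one adjacent tract at a time, over all tracts that meet $pp'$. This establishes~\ref{m1}. Third, every remaining tract lies in the interior of a unit square. Add these tracts, one at a time, to adjacent cells.

Every tract that meets a closed unit square of the lattice ends up in the cell of a corner of that square. This is clear for the first two steps, and follows by induction for the third. It implies both~\ref{m2} and the bound on the populations.
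\end{proof}

\section{Retraction in General Graphs}
\label{sec:retract}

\begin{theorem}\label{thm:retract}
Let $\Pi=\{V_1,\ldots,V_k\}$ and $\Pi'=\{T_1,\ldots,T_k\}$ be $k$-district maps of $G$, and let $\eta>0$. Suppose that for every $i$ there are
\begin{itemize}\itemsep 0pt
\item a nonempty connected set $H_i\subseteq V_i\cap T_i$, and
\item a partition of $T_i$ into connected sets, called \emph{patches}, each of which meets $H_i$ and has population at most $\eta$.
\end{itemize}
Let $J_i$ be the closed interval with endpoints $w(V_i)$ and $w(T_i)$. Then $O(kn)$ pivoted switches take $\Pi$ to $\Pi'$ so that the population of district $i$ always stays within $3\eta$ of $J_i$. If $G$ is biconnected, then $O(kn^2)$ 1-switches do the same with $4\eta$ in place of $3\eta$.
\end{theorem}

\begin{proof}
Fix a spanning tree of each patch, and root it at a vertex of the set $H_i$ that the patch meets. The \emph{route} of a vertex $v$ is the tree path from $v$ to the root of its patch.

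\smallskip\noindent\textbf{Cores.}
A family of \emph{cores} $K=(K_1,\ldots,K_k)$ consists of connected sets with $H_i\subseteq K_i\subseteq V_i$. The \emph{anchor} of $v$ is the first core vertex on its route, possibly $v$ itself. Let $\Pi(K)$ be the partition that puts $v$ into district $i$ if its anchor is in $K_i$. Every vertex is joined to its anchor within its own district, so $\Pi(K)$ is a $k$-district map. We have $\Pi(V_1,\ldots,V_k)=\Pi$ and $\Pi(H_1,\ldots,H_k)=\Pi'$.

Suppose that we delete from $K_i$ a vertex $x\notin H_i$ such that $K_i\setminus\{x\}$ is connected. The vertices anchored at $x$ form a connected subset of one patch. They pass to the district of the parent of $x$, and nothing else changes. So the deletion either leaves the map unchanged or is a pivoted switch that moves population at most $\eta$.

Order each set $V_i\setminus H_i$ so that deleting its vertices in this order keeps the rest of $V_i$ connected. We start with $K_i=V_i$ and always delete in this order. If $K_i\ne H_i$, then the next vertex to be deleted from $K_i$ is its \emph{tip}, denoted by $x_i$. All core vertices other than tips are \emph{firm}. In particular, all roots are firm. It remains to decide how to interleave the deletions from different cores.

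\smallskip\noindent\textbf{A Fractional Process.}
We regard the population of each vertex as a divisible fluid that is stored at core vertices. Let $\ell_i$ be the amount of fluid stored in $K_i$. We maintain two invariants.
\begin{enumerate}[label=(I\arabic*)]\itemsep 0pt
\item\label{i1} The fluid of each vertex $v$ is stored on the route of $v$, at or before the first firm vertex.
\item\label{i2} $\ell_i\in J_i$ for every $i$.
\end{enumerate}
Initially every vertex stores its own fluid. Invariant~\ref{i1} is preserved when fluid is \emph{pushed} from a tip to the next core vertex on the route of that tip.

\begin{claim}\label{cl:empty}
If some core has a tip, then we can push fluid so that some tip stores none and both invariants still hold.
\end{claim}
\begin{proof}
Assume that every tip stores some fluid. For each core $K_i$ that has a tip, draw an arc from $i$ to the index of the core into which $x_i$ pushes. Loops are allowed.

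Suppose that the arcs contain a cycle. Push at unit rate from all tips along the cycle. No $\ell_i$ changes. Every push moves fluid closer to a root, so a tip of the cycle that is farthest from its root receives nothing. Hence some tip eventually runs empty.

Suppose that there is no cycle. Then the arcs lead from every index to the index of a core with no tip. Such a core $K_j=H_j$ stores only fluid from $T_j$, by~\ref{i1}, so $\ell_j\le w(T_j)$. If an arc enters $j$, then some tip lies in $T_j$ and stores fluid from $T_j$, so $\ell_j<w(T_j)$. Since $\sum_i\ell_i=\sum_i w(T_i)$, some index $i$ satisfies $\ell_i>w(T_i)$, and $K_i$ has a tip.

Follow the arcs from $i$ to an index $j$ whose core has no tip, and push at unit rate from all tips along this path. Then $\ell_i$ decreases, $\ell_j$ increases without exceeding $w(T_j)$, and the other amounts are unchanged. Stop when a tip is empty or $\ell_i=w(T_i)$. Invariant~\ref{i2} is preserved. If no tip is empty, then the number of indices with $\ell_i>w(T_i)$ has dropped, and we repeat. We showed that such an index exists as long as no tip is empty, so the process ends with an empty tip.
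\end{proof}

When a tip is empty, we delete it from its core, and the next vertex in the order, if any, becomes a tip. This preserves both invariants. We call this a \emph{round}. After at most $n$ rounds, $K_i=H_i$ for all $i$.

\smallskip\noindent\textbf{Following the Fractional Process.}
The maps $\Pi(K)$ themselves can be badly unbalanced, since many tips may have pushed fluid into the same core. We correct this by deleting some tips ahead of time, and restoring them when necessary. For a set $F$ of tips, let $K-F$ denote the cores with the vertices of $F$ removed. Our current map is always $\Pi(K-F)$ for some $F$. Adding a tip to $F$ or removing one costs at most one pivoted switch.

Let $\alpha_i(F)$ be the population anchored, with respect to $K-F$, at firm vertices of $K_i$. The rest of district $i$ is anchored at $x_i$, so
\begin{equation}\label{eq:pop}
\text{the population of district $i$ in $\Pi(K-F)$ lies in } [\alpha_i(F),\ \alpha_i(F)+\eta].
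\end{equation}
Say that a tip is \emph{aimed} at $i$ if the first firm vertex on its route is in $K_i$. A vertex contributes to $\alpha_i(F)$ exactly when the first firm vertex on its route is in $K_i$ and all tips before that vertex are in $F$. Hence $\alpha_i(F)$ depends only on the tips in $F$ that are aimed at $i$, and adding one such tip increases it by an amount between $0$ and $\eta$.

The tip $x_i$ stores at most $\eta$ units of fluid, because they all come from one patch. So the firm vertices of $K_i$ store between $\ell_i-\eta$ and $\ell_i$ units. By~\ref{i1} and~\ref{i2},
\begin{equation}\label{eq:range}
\begin{aligned}
\alpha_i(F)&\le\ell_i\le\max J_i &&\text{if $F$ contains no tip aimed at $i$,}\\
\alpha_i(F)&\ge\ell_i-\eta\ge\min J_i-\eta &&\text{if $F$ contains every tip aimed at $i$.}
\end{aligned}
\end{equation}

Call $F$ \emph{tuned} if $\alpha_i(F)$ is within $\eta$ of $J_i$ for every $i$. Initially $F=\emptyset$ is tuned. Suppose that $F$ is tuned at the start of a round that deletes the tip $x$. We first add $x$ to $F$, unless it is already there. This increases one of the values $\alpha_i$ by at most $\eta$. We then delete $x$ from both its core and $F$, which does not change the map. A firm vertex may now become a tip, and this decreases one of the values $\alpha_i$ by at most $\eta$. At this point every $\alpha_i$ is within $2\eta$ of $J_i$.

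To tune $F$ again, we treat the indices $i$ one after another. While $\alpha_i(F)<\min J_i-\eta$, we add to $F$ a tip aimed at $i$. While $\alpha_i(F)>\max J_i+\eta$, we remove from $F$ a tip aimed at $i$. Such tips exist by~\eqref{eq:range}. These steps move $\alpha_i$ toward $J_i$ without overshooting, and they do not affect $\alpha_j$ for $j\ne i$.

\smallskip\noindent\textbf{Analysis.}
Every $\alpha_i$ stays within $2\eta$ of $J_i$, so by~\eqref{eq:pop} the population of district $i$ stays within $3\eta$ of $J_i$. A round uses at most $k+1$ pivoted switches. After the last round there are no tips, and the current map is $\Pi'$. If $G$ is biconnected, then Lemma~\ref{lem:simulate} replaces each pivoted switch by $O(n)$ 1-switches, at the cost of a further deviation of at most $\eta$.
\end{proof}

\begin{corollary}\label{cor:general}
Let $G$ be biconnected, and let $\Pi$ and $\Pi'$ be $k$-district maps in which every district has population $t>0$. Then $O(kn^2)$ 1-switches take $\Pi$ to $\Pi'$ through maps whose districts have population at most $5t$.
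\end{corollary}
\begin{proof}
The matrix with entries $w(V_i\cap T_j)/t$ is doubly stochastic. By Hall's theorem, we can index the districts so that $V_i\cap T_i\ne\emptyset$ for all $i$. Apply Theorem~\ref{thm:retract} with $\eta=t$, where $H_i$ is a single vertex and $T_i$ is a single patch.
\end{proof}

\section{Rounding Flows to Forests}
\label{sec:round}

To apply Theorem~\ref{thm:retract} with a small $\eta$, we need a balanced map that consists of light patches. We will obtain it from a flow by the following variant of the algorithm of Chen et al.~\cite{CKL}.

\begin{lemma}\label{lem:round}
Consider an acyclic digraph with a positive flow on every arc. Some nodes are \emph{terminals} and have no outgoing arcs. Every other node has a nonnegative supply, and its outflow equals its supply plus its inflow and is at most $\lambda>0$. Let the terminals be partitioned into $m\ge2$ groups. Then there are disjoint trees, one directed toward each terminal, with the following properties. They cover all nodes of positive supply. For each group, the total supply in its trees differs from the total inflow of the group by at most $2\lambda\log m$.
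\end{lemma}
\begin{proof}
Identify the terminals of each group to a single \emph{sink}, and call the remaining nodes \emph{ordinary}. We modify the flow step by step. We always combine parallel arcs and discard arcs of flow zero. The \emph{load} of a sink $s$ is its inflow plus the supply that has been merged into it. Its \emph{drift} $d(s)$ is its load minus its initial load.

Let $A$ be the digraph that consists of the current arcs, which we call forward arcs, and the reverses of all arcs that enter sinks. Isolated nodes are omitted. As long as an arc remains, we apply the first possible operation below.

\begin{enumerate}
\item Suppose that an ordinary node $v$ sends all its outflow to one sink. Merge $v$ into that sink. In the original digraph, we attach $v$ by one of its arcs to a terminal of the sink or to a node merged into it earlier. No load changes.

\item Suppose that $A$ has a simple cycle of length at least three. Decrease the flow on its forward arcs, and increase the flow on the arcs whose reverses it uses, all at the same rate, until an arc vanishes. Flow is conserved at ordinary nodes, no outflow increases, and no load changes.

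\item Otherwise, consider a strongly connected component of $A$ that no arc leaves. Every node of $A$ has an outgoing arc, so the component has at least two nodes. Each of its arcs lies on a simple cycle, which has length two. Hence each arc joins an ordinary node and a sink, and the underlying undirected graph is a tree. An ordinary node of this tree has at least two neighbors, because operation~1 does not apply. So a leaf of the tree is a sink $s$. Its only incoming arc comes from a node $v$ that also has an arc to another sink $s'$.
\begin{enumerate}
\item If $d(s')\le d(s)+\lambda$, move all flow from the arc $vs$ to the arc $vs'$, and \emph{retire} $s$.
\item If $d(s')>d(s)+\lambda$, move all flow from the arc $vs'$ to the arc $vs$.
\end{enumerate}
\end{enumerate}
Every operation removes an arc, and all outflows remain at most $\lambda$. When no arc is left, every node of positive supply has been merged into a sink. It remains to bound the drifts.

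Only operation~3 changes drifts, and it transfers at most $\lambda$. A retired sink has no incoming arcs, so its drift never changes again. A sink that is not retired loses load only in case~(b), and its drift then remains larger than the old value of $d(s)$. By induction, all sinks that are not retired have nonnegative drift. Hence every drift is at least $-\lambda$.

For the upper bound, let $\Phi$ be the sum of $(3/2)^{d(s)/\lambda}$ over all sinks that are not retired. Initially $\Phi=m$. In case~(a), the term of $s'$ grows by at most
\[
\tfrac12\,(3/2)^{d(s')/\lambda}\le\tfrac34\,(3/2)^{d(s)/\lambda},
\]
and the term of $s$ disappears. In case~(b), the amount transferred is less than $d(s')-d(s)$, so $\Phi$ does not increase, by convexity. Thus $\Phi\le m$ throughout, and no drift ever exceeds $\lambda\log_{3/2}m\le2\lambda\log m$.
\end{proof}

\section{Connectedness for Meshes}
\label{sec:mesh}

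\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge2$, $0<\eps\le1/2$, $0<L\le U$, and $\rho=\lceil\eps^{-2}\log(k/\eps)\rceil$. Let $G$ be an $(a,b,\mu)$-mesh with
\[
a,b\ge C\rho\qquad\text{and}\qquad\mu\le\frac{\eps L}{C\rho^2}.
\]
Then any two $k$-district maps of $G$ with district populations in $[L,U]$ are joined by a sequence of $O(k^2n^2)$ switches during which all district populations lie in $[L-\eps U,\,U+\eps U]$. If $G$ is biconnected, then the same holds for a sequence of $O(k^2n^3)$ 1-switches.
\end{theorem}

Put $M=10^4$. We assume that $a,b\ge M\rho$ and $\mu\le\eps L/(36M^2\rho^2)$, and prove the theorem with $O(\eps U)$ in place of $\eps U$. All hidden constants are absolute. Dividing $\eps$ by a constant changes $\rho$ by at most a constant factor, so this implies the theorem as stated.

\subsection{Layouts and Hubs}

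\noindent\textbf{Boxes and Blocks.}
Split the $a$ rows of cells into $M\lfloor a/(M\rho)\rfloor$ intervals, each of length between $\rho$ and $2\rho$, and split the columns in the same way. This divides the mesh into \emph{boxes}. We group the boxes into \emph{blocks} of $M\times M$ boxes. Cells, boxes, and blocks are identified with their vertex sets. By our assumption on $\mu$,
\begin{equation}\label{eq:light}
\text{any nine blocks have total population at most }\eps L<L.
\end{equation}
The \emph{distance} between two boxes is their $\ell_\infty$-distance in the grid of boxes. A \emph{box path} is a sequence of boxes in which consecutive boxes share a side. A box is \emph{near} a block $B$ if it lies in the rectangle formed by $B$ and the at most eight blocks around it.

\begin{observation}\label{obs:ring}
Let $R$ be a rectangle of boxes whose sides have length at least $M$, let $z$ be any box, and let $1\le r\le6$. The boxes of $R$ at distance exactly $r$ from $z$ are connected to each other by box paths within this set.
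\end{observation}
\noindent Indeed, these boxes are the part of a square ring that lies in $R$, and $R$ cannot cut off two opposite sides of the ring unless it misses the ring.

\smallskip\noindent\textbf{Layouts.}
List the blocks as $B_1,\ldots,B_m$, row by row in alternating directions, so that consecutive blocks share a side. Let $W_j=w(B_1)+\cdots+w(B_j)$ and $W_0=0$. The \emph{span} of $B_j$ is the closed interval $[W_{j-1},W_j]$.

A \emph{layout} consists of numbers $0=y_0<y_1<\cdots<y_k=W$ and indices $h_1,\ldots,h_k$ such that, for every $i$,
\[
q_i:=y_i-y_{i-1}\in[L,U]\qquad\text{and}\qquad\text{the span of $B_{h_i}$ meets }[y_{i-1},y_i].
\]
We call $B_{h_i}$ the \emph{home} of $i$. Every span is shorter than $L$, so each block is the home of at most two indices.

A \emph{placement} for a layout is a sequence of boxes $z_1,\ldots,z_k$, called \emph{sites}, at pairwise distance at least $6$, such that $z_i$ is near the home of $i$. It is \emph{sparse} if the pairwise distances are at least $14$.

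\begin{observation}\label{obs:count}
In a placement, or in a partial placement, at most $98$ sites are within distance $13$ of the boxes near a given block.
\end{observation}
\noindent Indeed, the homes of these sites lie in a $7\times7$ array of blocks.

\smallskip\noindent\textbf{Hubs.}
The \emph{zone} $Z(z)$ of a box $z$ is the union of the boxes at distance at most $1$ from $z$. A \emph{hub at $z$} is a connected set $H\subseteq Z(z)$ that meets every row of cells in some row of boxes, or every column of cells in some column of boxes. For example, the box $z$ is a hub at $z$.

\subsection{Building a Map around Given Hubs}

\begin{lemma}\label{lem:build}
There is a number $\eta=O(\eps U)$ with the following property. Given a layout, a placement $z_1,\ldots,z_k$ for it, and a hub $H_i$ at each $z_i$, there is a $k$-district map $\{T_1,\ldots,T_k\}$ such that, for every $i$,
\begin{enumerate}[label=(\roman*)]\itemsep 0pt
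\item $Z(z_i)\subseteq T_i$ and $|w(T_i)-q_i|\le\eta$;
\item $T_i$ is partitioned into connected patches, each of which meets $H_i$ and has population at most $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z_i=Z(z_i)$, and call a box or a cell \emph{free} if it lies in none of these zones. Suppose that $H_i$ meets every row of cells in a certain row of boxes; the case of columns is symmetric. Choose a box in that row at distance $2$ from $z_i$, and call it the \emph{gate} of $i$. The gate is free. Starting from the gate, follow each of its rows into $Z_i$ up to the first cell that meets $H_i$. These cells are the \emph{terminals} of $i$, and there are at least $\rho$ of them.

\smallskip\noindent\textbf{A Flow between Boxes.}
Two free boxes at distance $O(1)$ are joined by a box path of length $O(1)$ that uses only free boxes. To see this, take a shortest box path. Replace each passage through a zone $Z_i$ by a path among the boxes at distance $2$ from $z_i$. These boxes are free, and Observation~\ref{obs:ring} provides the path.

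For a box $y$, put $y^*=y$ if $y$ is free, and let $y^*$ be the gate of $i$ if $y\subseteq Z_i$. For each block $B_j$, choose a box $y$ in it and put $c_j=y^*$. Define
\[
f_j=W_j-\sum_{i:\,h_i\le j}q_i .
\]
If $y_i<W_j$, then $h_i\le j$, and if $y_{i-1}>W_j$, then $h_i>j$. At most two indices $i$ satisfy neither inequality, so $|f_j|\le2U$. Also $f_0=f_m=0$. Along free box paths of length $O(1)$, we send
\begin{itemize}\itemsep 0pt
\item $w(y)$ units from $y^*$ to $c_j$, for every block $B_j$ and every box $y$ in it;
\item $f_j$ units from $c_j$ to $c_{j+1}$, for $1\le j<m$, where a negative amount travels backward;
\item $q_i$ units from $c_{h_i}$ to the gate of $i$, for every $i$.
\end{itemize}
The amounts that start and end at $c_j$ on account of $B_j$ cancel, since $w(B_j)+f_{j-1}-f_j=\sum_{i:h_i=j}q_i$. So in the resulting flow, every free box supplies its own population, and the gate of $i$ absorbs $q_i-w(Z_i)$. This amount is positive by~\eqref{eq:light}. Each box lies on $O(1)$ of the paths, so $O(U)$ units cross each side of a box.

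\smallskip\noindent\textbf{A Flow between Cells.}
We now work in the $a\times b$ grid of cells, whose edges correspond to edges of $G$ by~\ref{m1}. Divide the flow across each side of a box equally among the grid edges that cross this side. Divide the amount absorbed by the gate of $i$ equally among the rows of the gate, and send it along these rows to the terminals of $i$. Each of the edges used so far carries $O(U/\rho)$.

We restore conservation inside each free box by spreading all surpluses and deficits uniformly over its cells. The amounts at the left and right sides are spread along the rows, and those at the top and bottom along the columns. This adds $O(U/\rho)$ to each edge. The populations of the cells are first averaged along the rows and then along the columns. This adds at most $2\rho\mu\le U/\rho$ to each edge. The uniform amounts cancel, because the flow between boxes is conserved.

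Orient each edge in the direction of its net flow, cancel directed cycles, and discard edges of flow zero. We obtain an acyclic flow in which each free cell supplies its population, cells in zones supply nothing, and every outflow is at most $\lambda=O(U/\rho)$. The terminals of $i$ share $q_i-w(Z_i)$ equally.

\smallskip\noindent\textbf{Rounding.}
Let $g=\lceil1/\eps\rceil\le\rho$. Split the terminals of each $i$ into $g$ groups whose sizes differ by at most one. Each group has inflow at most $U/g+U/\rho\le2\eps U$. Apply Lemma~\ref{lem:round} to these $kg$ groups. The error per group is at most
\[
2\lambda\log(kg)=O\!\left(\frac{U\log(k/\eps)}{\rho}\right)=O(\eps^2U).
\]
Hence every tree has supply $O(\eps U)$, and the trees of the terminals of $i$ have total supply $q_i-w(Z_i)\pm O(\eps U)$.

Flow that enters $Z_i$ can only reach terminals of $i$. So a cell of $Z_i$ that lies in a tree lies in a tree of $i$. Extend the trees of $i$, one adjacent cell at a time, over the rest of $Z_i$. The cells that are still uncovered are free and have population zero. Add them, one at a time, to adjacent trees.

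The vertex sets of the extended trees are our patches, and $T_i$ is the union of the patches of $i$. Each of these patches is connected, contains a terminal and hence meets $H_i$, and has population at most $O(\eps U)+w(Z_i)=O(\eps U)$. Since $H_i\subseteq Z_i\subseteq T_i$ is connected, so is $T_i$. Finally, $w(T_i)=q_i\pm O(\eps U)$.
\end{proof}

\subsection{Finding and Moving Hubs}

\begin{lemma}\label{lem:find}
Let $\Pi$ be a $k$-district map with district populations in $[L,U]$. Then there are a layout, a sparse placement $z_1,\ldots,z_k$ for it, and an indexing $V_1,\ldots,V_k$ of the districts such that $V_i$ contains a hub at $z_i$ for every $i$.
\end{lemma}
\begin{proof}
Divide the span of each block into segments, one of length $w(v)$ for each vertex $v$ of the block. Define a measure on $[0,W]$ whose density on the segment of $v$ is the reciprocal of the population of the district containing $v$. The segments of each district have total measure $1$. Let $y_i$ be the point for which $[0,y_i]$ has measure $i$. The density lies in $[1/U,1/L]$, so $y_i-y_{i-1}\in[L,U]$.

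The measures of the intersections of the $k$ intervals $[y_{i-1},y_i]$ with the $k$ districts form a doubly stochastic matrix. By Hall's theorem, we can index the districts so that the segment of some vertex $v_i\in V_i$ meets $[y_{i-1},y_i]$. Let the home of $i$ be the block that contains $v_i$. This defines a layout.

We choose the sites one at a time. By~\eqref{eq:light}, $V_i$ is not contained in the boxes near its home. Since $V_i$ is connected, \ref{m2} implies that it meets a box at each distance $0,1,\ldots,M$ from the box of $v_i$. All these boxes are near the home of $i$. By Observation~\ref{obs:count}, at most $98\cdot27<M$ of these distances are attained by a box within distance $13$ of a site chosen earlier. So we can choose a box $z_i$ that meets $V_i$, is near the home of $i$, and has distance at least $14$ from all earlier sites.

By~\eqref{eq:light} again, $V_i$ contains a path from $z_i$ to a vertex outside $Z(z_i)$. Let $H_i$ be the part of this path before it first leaves the zone. By~\ref{m2}, $H_i$ meets every row of cells in a row of boxes next to $z_i$, or every column of cells in a column of boxes next to $z_i$. So $H_i$ is a hub at $z_i$.
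\end{proof}

Suppose from now on that $W/k\in[L,U]$, which holds if any map has its populations in $[L,U]$. Fix a \emph{canonical layout} with $y_i=iW/k$, in which the span of the home of $i$ contains the midpoint of $[y_{i-1},y_i]$. Fix also a sparse \emph{canonical placement} for it. Such a placement can be chosen greedily, by Observation~\ref{obs:count}.

\begin{lemma}\label{lem:slide}
Every sparse placement is joined to the canonical placement by a sequence of $O(kn)$ placements, each for some layout, in which consecutive placements differ by moving one site to a neighboring box.
\end{lemma}
\begin{proof}
Consider a sparse placement for some layout. Let $z$ be a box near the home of $i$ that has distance at least $14$ from all sites other than $z_i$. We can \emph{slide} $z_i$ to $z$ in $O(1)$ steps, as follows. Take a shortest box path from $z_i$ to $z$; it stays in the rectangle of boxes near the home of $i$. Wherever it comes within distance $5$ of another site $z_j$, reroute it through the boxes of this rectangle at distance $6$ from $z_j$, using Observation~\ref{obs:ring}. These boxes have distance at least $8$ from all sites other than $z_i$ and $z_j$. So every intermediate position gives a placement for the same layout.

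Next, we transform the layout into the canonical one, changing one home at a time to a consecutive block. For fixed $y_0,\ldots,y_k$, the valid homes of $i$ are consecutive blocks. So we can first move each home, step by step, to a block whose span contains the midpoint of $[y_{i-1},y_i]$. We then move all $y_i$ linearly to $iW/k$, which keeps every $q_i$ in $[L,U]$. Each midpoint moves monotonically. Whenever it is about to leave the span of the current home, we advance that home, passing through any blocks of population zero. Finally, we move each home to its canonical block. Altogether there are $O(km)=O(kn)$ changes of home.

Just before the home of $i$ changes, we slide $z_i$ to a box inside its current home that has distance at least $14$ from all other sites. Such a box exists because $98\cdot27^2<M^2$. It is near both the old and the new home, so the placement remains valid and sparse.

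We now have a sparse placement for the canonical layout. Slide each site in turn to a box in its home that has distance at least $14$ from all other current sites and from all canonical sites. This is possible because $2\cdot98\cdot27^2<M^2$. Then slide each site in turn to its canonical position.
\end{proof}

\subsection{Proof of the Main Theorem and Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:build} to the canonical layout and placement, with the sites themselves as hubs, and fix a resulting map $\Pi^*$. It depends only on the mesh and the parameters. Since switches are reversible, it is enough to take an arbitrary map $\Pi$ with populations in $[L,U]$ to $\Pi^*$.

Lemma~\ref{lem:find} gives a sparse placement and a hub in each district of $\Pi$. Lemma~\ref{lem:build} gives a map $\Pi_0$ around these hubs, and Theorem~\ref{thm:retract} takes $\Pi$ to $\Pi_0$. District $i$ of $\Pi_0$ contains the whole zone of site $i$.

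Now follow the sequence of placements from Lemma~\ref{lem:slide}. Suppose that district $i$ of the current map contains $Z(z_i)$ for every $i$, and let $z_1',\ldots,z_k'$ be the next placement. Then $z_i'\subseteq Z(z_i)$, so district $i$ contains the box $z_i'$, which is a hub at $z_i'$. Lemma~\ref{lem:build} gives a map around these hubs, and Theorem~\ref{thm:retract} takes the current map to it. District $i$ of the new map contains $Z(z_i')$, so we can continue. Once we have reached the canonical placement, one more application of Theorem~\ref{thm:retract} takes us to $\Pi^*$.

Every map produced by Lemma~\ref{lem:build} has populations in $[L-\eta,U+\eta]$. Hence all intermediate maps have populations in $[L-5\eta,U+5\eta]$, where $\eta=O(\eps U)$. We apply Theorem~\ref{thm:retract} $O(kn)$ times, which gives the stated numbers of switches.
\end{proof}

\begin{corollary}\label{cor:lattice}
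There is an absolute constant $c$ with the following property. Let $G$ be the $N\times N$ square grid with any set of diagonals added and with unit populations. Let $n=N^2$, $t=n/k\ge c\log^2n$, and $t/2\le L\le U\le2t$. Then any two $k$-district maps with district sizes in $[L,U]$ are joined by 1-switches through maps with district sizes in $[L-s,U+s]$, where $s=O(t^{4/5}\log^{2/5}n)$.
\end{corollary}
\begin{proof}
We may assume that $k\ge2$. The graph is a biconnected $(N,N,1)$-mesh. Put $\eps=(c\log^2n/(32t))^{1/5}\le1/2$. For $c\ge32$ we have $k/\eps\le n$, so $\rho^2\le4\eps^{-4}\log^2n=128\eps t/c$. Since $N\ge\sqrt t$ and $L\ge t/2$, both conditions of Theorem~\ref{thm:main} hold when $c$ is large enough.
\end{proof}

\begin{corollary}\label{cor:chain}
In the setting of Theorem~\ref{thm:main}, let $G$ be biconnected. Let $\Omega$ and $\Omega^+$ be the sets of $k$-district maps with populations in $[L,U]$ and in $[L-\eps U,U+\eps U]$, respectively. Consider a lazy Markov chain on $\Omega^+$ that is reversible with respect to a positive distribution $\pi$ and gives positive probability to every 1-switch within $\Omega^+$. From every initial map in $\Omega$, the distribution of the current map, conditioned on lying in $\Omega$, converges to $\pi$ conditioned on $\Omega$.
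\end{corollary}
\begin{proof}
The chain converges to $\pi$ conditioned on the communicating class of the initial map. By Theorem~\ref{thm:main}, this class contains $\Omega$.
\end{proof}

\section{Conclusion}
\label{sec:con}

We have shown that single-vertex switches connect all balanced maps of a biconnected mesh, for any number of districts and arbitrary populations, once the tolerance is widened slightly. In particular, on meshes the singleton districts used in~\cite{AJK} are not needed. In the notation of that paper, $\Gamma_{k,c}(G)$ consists of the maps whose district sizes are within a factor $c$ of the average. For constants $c'>c\ge1$ and meshes that satisfy our conditions, all of $\Gamma_{k,c}(G)$ lies in one component of $\Gamma_{k,c'}(G)$.

Several questions remain. The number of districts enters our bounds only through the logarithm in Lemma~\ref{lem:round}. Can it be removed? On the square grid, does a constant amount of extra slack suffice for all $k$? Our results do not decide the conjectures of Tucker-Foltz~\cite{TF} on recombination with exact balance.

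Theorem~\ref{thm:retract} and Lemma~\ref{lem:round} hold for all graphs, and the mesh structure serves only to find hubs, route flow to them, and move them. It would be interesting to replace it by a connectivity assumption, such as being a $4$-connected planar triangulation with light vertices. Finally, connectedness gives no useful bound on convergence. Switch chains can mix exponentially slowly on some planar graphs~\cite{NDS}, and we do not know how fast they mix on the component identified here.

\end{document}
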